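\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\mf}{\mathfrak}
\newcommand{\fg}{\mf{g}}
\newcommand{\fa}{\mf{a}}
\newcommand{\fh}{\mf{h}}
\newcommand{\fl}{\mf{l}}
\newcommand{\fs}{\mf{s}}
\newcommand{\ag}{\widehat{\mf{g}}}
\newcommand{\as}{\widehat{\mf{s}}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\BGG}{\mathcal{O}}
\newcommand{\lam}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\hv}{h^{\vee}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem*{MainTh}{Main Theorem}
\newtheorem{Pro}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Co}[Th]{Corollary}
\theoremstyle{remark}
\newtheorem{Rem}[Th]{Remark}

\title[Admissible affine vertex superalgebras]
{Simple modules and associated varieties of admissible affine vertex
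superalgebras of type $A$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the simple highest weight modules over the simple affine
vertex superalgebras of $\mf{sl}(m|n)$ and $\mf{psl}(n|n)$ at all
admissible levels, and we determine the associated varieties of these
vertex superalgebras. The varieties are given by a nilpotency condition
on one even block and a rank condition on the other. In particular we
find all the admissible levels at which they are quasi-lisse. We also
prove the quasi-lisse property at the principal boundary admissible
levels of $\mf{osp}(M|2n)$, $F(4)$ and $G(3)$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\fg$ be $\mf{sl}(m|n)$ with $m>n\geq 1$, or $\mf{psl}(n|n)$ with
$m=n\geq 2$. We use the form $(x|y)=\str(xy)$, for which the dual
Coxeter number is $\hv=m-n$. Write $\ag$ for the affinization of $\fg$,
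$V^k(\fg)$ for the universal affine vertex superalgebra, and $L_k(\fg)$
for its simple quotient. The level $k$ is {\em admissible} if
\begin{align*}
\kappa:=k+\hv=\frac pq,\qquad p,q\in\Z_{>0},\quad (p,q)=1,\quad p\geq\hv,
\end{align*}
and it is a {\em boundary} level if $p=\hv$. We consider two questions.
Which irreducible highest weight $\ag$-modules $L(\lam)$ are modules
over $L_k(\fg)$? What is the associated variety
$X_{L_k(\fg)}\subset\fg_{\bar0}^*$, that is, the maximal spectrum of
Zhu's $C_2$-algebra?

For simple Lie algebras both questions were answered by Arakawa
\cite{A1,A2}. Gorelik and Serganova \cite{GS2} extended the first answer
to $\mf{osp}(1|2\ell)$ and raised the problem of generalizing it to
superalgebras with isotropic roots. We answer both questions in type $A$.

Fix an ordered homogeneous basis of $\C^{m|n}$, with weights
$\eps_1,\dots,\eps_{m+n}$, and define $\eps_i$ for all $i\in\Z$ by
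$\eps_{i+m+n}=\eps_i-\delta$. The simple roots of $\ag$ are the
$\eps_i-\eps_{i+1}$. Call the index $i$ {\em even} if
$(\eps_i|\eps_i)=1$ and {\em odd} if $(\eps_i|\eps_i)=-1$. For a weight
$\lam$ of level $k$ put
\begin{align*}
\lam_i=(\lam+\rho|\eps_i),\qquad\text{so that}\quad
\lam_{i+m+n}=\lam_i-\kappa,
\end{align*}
where $\rho$ is the Weyl vector of $\ag$. Two even indices $i<j$ are
{\em neighbours} if $j$ is the first even index after $i$ with
$\lam_i-\lam_j\in\Z$. For neighbours, start with $c=\lam_i$, read the
odd indices $l$ between $i$ and $j$ in increasing order, and replace $c$
by $c+1$ whenever $c=\lam_l$. Denote the final value by $c_{ij}$.

Let $\fs=\mf{sl}_m\subset\fg_{\bar0}$. Since $k+m=(p+nq)/q$, the level
$k$ is admissible for $\fs$. We identify $\fg_{\bar0}^*$ with the space
of pairs $x=(x_+,x_-)\in\mf{gl}_m\oplus\mf{gl}_n$ of supertrace zero,
taken modulo scalars if $m=n$.

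\begin{MainTh}
Let $k\neq0$ be admissible.
\begin{enumerate}
\item A smooth $\ag$-module of level $k$ is an $L_k(\fg)$-module if and
only if its restriction to $\as$ is an $L_k(\fs)$-module. The maximal
ideal of $V^k(\fg)$ is generated by one singular vector, of conformal
weight $(p-\hv+1)q$.
\item Let $\lam$ have level $k$. Then $L(\lam)$ is an $L_k(\fg)$-module
if and only if
\begin{enumerate}
\item[(a)] $\lam_i-\lam_j\in\frac1q\Z$ for all even indices $i,j$, and
\item[(b)] $c_{ij}-\lam_j>0$ for all neighbours $i<j$.
\end{enumerate}
\item The variety $X_{L_k(\fg)}$ consists of the $x\in\fg_{\bar0}^*$
such that, for some $c\in\C$,
\begin{align*}
(x_+-c)^q=0\quad\text{and}\quad\rank\,(x_--c)^q\leq p-\hv.
\end{align*}
\end{enumerate}
\end{MainTh}

The excluded case is trivial, as $L_0(\fg)=\C$. Exchanging the two
blocks of $\mf{psl}(n|n)$ replaces $k$ by $-k$, so for this superalgebra
Main Theorem covers every non-critical rational level.

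Recall that $L_k(\fg)$ is {\em quasi-lisse} if $X_{L_k(\fg)}$ has
finitely many symplectic leaves, or equivalently, lies in the nilpotent
cone of $\fg_{\bar0}$.

\begin{Co}\label{Co:ql}
For $m>n$ and admissible $k$, the vertex superalgebra
$L_k(\mf{sl}(m|n))$ is quasi-lisse if and only if $k$ is a boundary
level. For rational $k\neq0$, the vertex superalgebra
$L_k(\mf{psl}(n|n))$ is quasi-lisse if and only if $1/k\in\Z$.
\end{Co}

Several special cases were known. Integrable levels ($q=1$) were studied
by Gorelik and Serganova \cite{GS1}. Li and Wang classified the simple
modules in the category $\BGG$ for $\mf{sl}(2|1)$ at $k=\pm1/2$, and
Gorelik and Kac \cite{GK2} proved rationality in $\BGG$ at the boundary
levels of all basic Lie superalgebras except $D(2|1;a)$; for both results
we follow the account in \cite{LW}. Characters of admissible modules are
treated in \cite{GK1}. Ferrari and Suter \cite{FS} identified the
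associated variety of $L_1(\mf{psl}(n|n))$ with the closure of the
minimal nilpotent orbit of $\mf{sl}_n$. For Lie algebras the quasi-lisse
levels have been classified by Adamovi\'c, Dai and Sun \cite{ADS}. We do
not treat the non-admissible levels of $\mf{sl}(m|n)$, and outside
type $A$ we consider only boundary levels.

Our proof follows the strategy of \cite{A1}. There a highest weight is
carried across non-integral walls by the Duflo--Joseph lemma, and
admissibility is tested on smaller affine vertex algebras, obtained by
semi-infinite restriction to Levi subalgebras with the same shifted
level. For parts (1) and (2) we cross non-integral and odd walls until a
given integral root of $\as$ becomes simple, and then apply a rank one
test. The use of Enright-type functors together with Arakawa's theorem
for an even subalgebra comes from \cite{GS2}.

For part (3) we carry out the restriction to a Levi subalgebra in the
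$C_2$-algebra. We first express the symbol of the singular vector through
Jack polynomials. When $r$ eigenvalues of $x_-$ tend to infinity, its
leading term gives the corresponding symbol for $\mf{gl}(m|n-r)$ at the
same $\kappa$. This reduces the problem to nilpotent $x$, where it is
solved by a positivity argument. For the relation between Levi
subalgebras and semisimple points of associated varieties in the Lie
algebra case, see \cite{AFK,ADS}.

\smallskip

In \S\ref{sec:casimir} we derive a differential equation for symbols of
singular vectors, and in \S\ref{sec:jack} we solve it. Parts (1) and (2)
of Main Theorem are proved in \S\ref{sec:reflections}, and part (3) in
\S\ref{sec:levi}. The appendix deals with $\mf{osp}(M|2n)$, $F(4)$ and
$G(3)$.

\section{Singular vectors and the Casimir connection}\label{sec:casimir}

In this section $\fa$ is either a simple basic Lie superalgebra with
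$\hv\neq0$, or $\mf{gl}(U)$ for a finite-dimensional superspace $U$. In
the second case the form is $\str(xy)$, the number $\hv$ is the
superdimension of $U$, and we assume $k\neq0$. In both cases we assume
$\kappa=k+\hv\neq0$. Let $\fh$ be a Cartan subalgebra. By a {\em Levi
subalgebra} $\fl$ we mean the centralizer of a semisimple element of
$\fa_{\bar0}$; then $\fa=\fl\oplus\fl^\perp$.

The $C_2$-algebra of $V=V^k(\fa)$ is $S(\fa)$, which we regard as the
algebra of polynomial functions on $\fa$. The image $\sigma(v)\in S(\fa)$
of $v\in V$ is its {\em symbol}. A {\em singular subspace} of weight
$D>0$ is a nonzero $\fa$-submodule $E\subset V_D$ killed by $t\fa[t]$.
It generates the proper ideal $U(t^{-1}\fa[t^{-1}])E$. Hence the
associated variety of the quotient is the zero set of $\sigma(E)$ in
$\fa_{\bar0}$.

Let $\sum J^iJ_i$ be the Casimir element, written in dual bases, and let
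$T$ be the translation operator. The Sugawara construction gives
\begin{align}\label{eq:sugawara}
\kappa Tv=\sum_i(J^it^{-1})J_iv\qquad(v\in E).
\end{align}
For $\mf{gl}(U)$ the conformal vector has the additional term
$(It^{-1})^2\mathbf 1/2k\kappa$, where $I$ is the identity matrix. This
term does not contribute, because $It^r$ kills $E$ for $r\geq0$.

The use of \eqref{eq:sugawara} to show that a symbol is nonzero is due
to Arakawa, Jiang and Moreau \cite{AJM}. For $\fl=\fh$ the equation
below is that of the Casimir connection \cite{FMTV,MTL}.

\begin{Lem}\label{Lem:casimir}
Let $E$ be a singular subspace.
\begin{enumerate}
\item The restriction of $\sigma(E)$ to $\fh$ is nonzero.
\item Let $\fl$ be a Levi subalgebra and $\zeta$ an even central element
of $\fl$. Let $x\in\fl_{\bar0}$ be such that $\ad x$ is invertible on
$\fl^\perp$. Then for $v\in E$,
\begin{align*}
\kappa\,\partial_\zeta\sigma(v)(x)=\sigma(\Omega_{x,\zeta}\,v)(x),\qquad
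\Omega_{x,\zeta}=\frac12\sum_i\bigl((\ad x)^{-1}[\zeta,J^i]\bigr)J_i,
\end{align*}
where the sum is over dual bases of $\fl^\perp$.
\end{enumerate}
\end{Lem}

\begin{proof}
Identify $V$ with $S(t^{-1}\fa[t^{-1}])$ by symmetrization, which
commutes with $\fa$ and with $T$. We view its elements as functions of an
arc $x(z)=\sum_{r\geq0}x_rz^r$, with $yt^{-r-1}$ being the function
$(x_r|y)$. Let $d$ be the largest polynomial degree occurring in $E$. For
$v\in E$ let $\bar v$ and $v'$ be its components of degree $d$ and $d-1$.

For $Y\in\fa((t))$ let $D_Y$ be the derivation obtained by taking the
bracket with $Y$ and discarding the nonnegative powers of $t$. At an even
arc it is the derivative along the regular part of $[x(z),Y(z)]$. Since
$E$ is singular,
\begin{align}\label{eq:equivariance}
D_Y\bar v=\overline{Y(0)v}\qquad(Y\in\fa[[t]]).
\end{align}
The degree $d$ component of \eqref{eq:sugawara} reads
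\begin{align*}
\kappa T\bar v=\sum_i(x_0|J^i)\,J_iv'
+\frac12\sum_iD_{J^it^{-1}}\overline{J_iv}.
\end{align*}
Evaluate this at an even arc with $x_0$ as in (2) and with $x_r$ central
in $\fl$ for $r\geq1$. The first sum is the derivative of $v'$ along
$[x(z),x_0]=0$. In the second sum we differentiate along
$[x_1+x_2z+\cdots,J^i]$, which is zero for $J^i\in\fl$. For
$J^i\in\fl^\perp$ it equals $[x(z),Y(z)]$ with $Y\in\fl^\perp[[z]]$ and
$Y(0)=(\ad x_0)^{-1}[x_1,J^i]$. So \eqref{eq:equivariance} gives
\begin{align}\label{eq:arc}
\kappa(T\bar v)(x(z))=\overline{\Omega_{x_0,x_1}v}\,(x(z)).
\end{align}

Now take $\fl=\fh$. Let $\nu$ be the least order of vanishing along
$\fh[[z]]$ of the nonzero functions $\bar v$. At an arc in $\fh[[z]]$
with $x_0$ regular, the $D_Y$ with $Y\in\fh^\perp[[t]]$ span all normal
directions, even and odd. If $\nu>0$, some $D_Y\bar v$ therefore has
order $\nu-1$, which contradicts \eqref{eq:equivariance}. Hence some
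$\bar v$ is nonzero on $\fh[[z]]$.

Suppose that one of these restrictions involves $x_r$ with $r\geq1$, and
take $r$ maximal. For that $v$ the left side of \eqref{eq:arc} involves
$x_{r+1}$, while the right side does not. Thus all the restrictions
depend on $x_0$ alone. It follows that $d=D$ and $\bar v=\sigma(v)$.
This proves (1), and (2) is now \eqref{eq:arc}.
\end{proof}

\begin{Co}\label{Co:line}
In the situation of Lemma \ref{Lem:casimir}(2), if $\sigma(E)$ vanishes
at $x$, then it vanishes on $x+\C\zeta$.
\end{Co}

\begin{proof}
Near $b=0$ the polynomials $\sigma(v)(x+b\zeta)$ satisfy a homogeneous
linear system of differential equations with holomorphic coefficients.
\end{proof}

\section{Jack polynomials and the singular vector}\label{sec:jack}

Let $\kappa>0$ and $N\geq1$. Denote by $\langle\,\cdot\,\rangle$ the
mean over the torus $|w_1|=\dots=|w_N|=1$ for the probability measure
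with density proportional to $\prod_{i<l}|w_i-w_l|^{2/\kappa}$. Put
$y_i=w_i^{-1}$. For a symmetric power series $G(y_1,\dots,y_N)$ set
\begin{align*}
[G]_N=\langle(w_1\cdots w_N)^q\,G\rangle.
\end{align*}
Only the component of $G$ of degree $Nq$ contributes. We let
$[\,\cdot\,]_0$ be the identity on constants.

Let $P_\mu$ be the Jack polynomials with parameter $\kappa$. We use the
following facts from \cite[VI.10]{Mac}.
\begin{enumerate}
\item[(J1)] The $P_\mu$ with $\ell(\mu)\leq N$ form an orthogonal basis
of the symmetric polynomials. They are unitriangular in the monomial
basis, with coefficients rational in $\kappa$ and regular for $\kappa>0$.
One has $P_{\mu+(1^N)}=y_1\cdots y_NP_\mu$. In particular $[G]_N$ is the
coefficient of $P_{(q^N)}$ in $G$.
\item[(J2)] The product $\prod_{a=1}^r\prod_i(1-b_ay_i)^{-1/\kappa}$
involves only the $P_\mu(y)$ with $\ell(\mu)\leq r$.
\item[(J3)] The coefficient of $P_\mu$ in $\prod_i(1-y_i)^{-X/\kappa}$
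is a positive multiple of $\prod(X+\kappa(l-1)-i+1)$, the product being
over $i\geq1$ and $1\leq l\leq\mu_i$.
\item[(J4)] The expression $[G\prod_i(1-by_i)^{-1/\kappa}]_N$ has degree
at most $q$ in $b$. Its coefficient of $b^q$ is
$[G|_{y_N=0}]_{N-1}$ times a positive constant.
\end{enumerate}
Here (J2) and (J3) come from the Cauchy identity and the evaluation
formula. Statement (J4) follows from the Pieri rule and the stability of
$P_\mu$ under $y_N=0$, because $(q^N)/\mu$ is a horizontal strip only for
$\mu=(q^{N-1},q-d)$ with $0\leq d\leq q$.

Let $U$ be a superspace. Let $\xi$ and $\eta$ be a general vector and
covector, whose coordinates generate a free supercommutative algebra
$\C[\xi,\eta]$. For $x\in\mf{gl}(U)$ define
\begin{gather*}
F_x(y)=\sum_{a\geq0}\eta(x^a\xi)y^a,\qquad
B_x(y)=\exp\Bigl(-\frac1\kappa\sum_{r\geq1}\frac{\str x^r}{r}y^r\Bigr),\\
\Phi(x)=\Bigl[\prod_{i=1}^NB_x(y_i)F_x(y_i)\Bigr]_N.
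\end{gather*}
This has degree $Nq$ in $x$ and bidegree $(N,N)$ in $(\xi,\eta)$. We may
therefore view $\Phi$ as a $\mf{gl}(U)$-map
$S^NU\otimes S^NU^*\to S^{Nq}(\mf{gl}(U))$.

From now on $k\neq0$ is admissible and
\begin{align*}
N=p-\hv+1.
\end{align*}

\begin{Pro}\label{Pro:symbol}
Let $U=\C^{m|n}$ and $\fa=\mf{gl}(U)$. There is an $\fa$-map
\begin{align*}
\psi\colon S^NU\otimes S^NU^*\to V^k(\fa)_{Nq}
\end{align*}
whose image is killed by $t\fa[t]$, and such that $\sigma\psi=\Phi$.
\end{Pro}

The integral in the proof is of the type introduced by Schechtman and
Varchenko \cite{SV}, and the interpolation in the rank is in the spirit
of \cite{E}. Jack polynomials of rectangular shape also describe free
field singular vectors \cite{MY,RW}.

\begin{proof}
Keep $N$ and $q$ fixed, and let the superdimension $h$ vary. Put
$\kappa(h)=(h+N-1)/q$ and $k(h)=\kappa(h)-h$. Since $k(m-n)\neq0$, we
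have $k(h)\neq0$ for large $h$.

{\em Step 1.} We prove the assertion for the purely even space $U=\C^h$
at level $k(h)$, when $h$ is large and $h+N-1$ is prime. In this step
$\kappa=\kappa(h)$.

By \cite{KW1}, $V^{k(h)}(\mf{sl}_h)$ has a singular subspace $E$ of
weight $Nq$ which is irreducible with highest weight $N\theta$, where
$\theta$ is the highest root. Realize $E^*$ as the space of polynomials
of bidegree $(N,N)$ killed by
$\Delta=\sum_a\partial_{\xi_a}\partial_{\eta_a}$. Polynomials of weight
zero depend only on $\tau_a=\eta_a\xi_a$. Writing
$\partial_a=\partial/\partial\tau_a$, we have on such polynomials
$\Delta=\sum_a(\partial_a+\tau_a\partial_a^2)$ and
\begin{align*}
C_{ab}:=E_{ab}E_{ba}=(\tau_a-\tau_b)(\partial_a-\partial_b)
-\tau_a\tau_b(\partial_a-\partial_b)^2.
\end{align*}
By Lemma \ref{Lem:casimir}, the symbol of $E$ on diagonal matrices is a
nonzero homogeneous polynomial solution of
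\begin{align}\label{eq:KZ}
\kappa\frac{\partial\Psi}{\partial x_a}
=\sum_{b\neq a}\frac{C_{ab}\Psi}{x_a-x_b},\qquad\Delta\Psi=0.
\end{align}

We claim that such a solution is unique up to a scalar. Let $\Psi_d$ be
the lowest nonzero homogeneous component of $\Psi(1,x_2,\dots,x_h)$, of
degree $d$. Then $\kappa d\,\Psi_d=\sum_{2\leq a<b}C_{ab}\Psi_d$. The
$\mf{gl}_{h-1}$-constituents of $E^*$ containing the weight zero have
highest weights $(r,0,\dots,0,-r)$, $0\leq r\leq N$, each with
multiplicity one. Hence
\begin{align*}
(h+N-1)d=qr(r+h-2)
\end{align*}
for one of these $r$. The prime $h+N-1$ exceeds $q$, $r$ and $r+h-2$, so
$r=d=0$. Thus evaluation at $(1,0,\dots,0)$ embeds the solutions into
a line, as claimed.

It remains to check that $\Phi$ solves \eqref{eq:KZ}. For small diagonal
$x$ put $r_{ia}=(w_i-x_a)^{-1}$, $R_i=\sum_a\tau_ar_{ia}$,
$R=\prod_iR_i$ and $R^{(i)}=R/R_i$. Up to a constant,
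$\Phi=\int MR\,dw_1\cdots dw_N$ over the torus, where
\begin{align*}
M=\prod_{i<l}|w_i-w_l|^{2/\kappa}\prod_iw_i^q
\prod_{i,a}(1-x_a/w_i)^{1/\kappa}.
\end{align*}
Because $\kappa q=h+N-1$, differentiation along the torus gives
\begin{align*}
\kappa\,\partial_{w_i}M=S_iM,\qquad
S_i=\sum_ar_{ia}+\sum_{l\neq i}\frac2{w_i-w_l}.
\end{align*}
The identities $r_{ia}-r_{ib}=(x_a-x_b)r_{ia}r_{ib}$ and
$r_{ib}r_{lb}=(r_{ib}-r_{lb})/(w_l-w_i)$ yield
\begin{align*}
\Delta R=\sum_iS_iR^{(i)},\qquad
\sum_{b\neq a}\frac{C_{ab}R}{x_a-x_b}
=\sum_ir_{ia}\bigl(\tau_aS_iR^{(i)}-R\bigr).
\end{align*}
Therefore $\Delta(MR)=\kappa\sum_i\partial_{w_i}(MR^{(i)})$ and
\begin{align*}
\Bigl(\sum_{b\neq a}\frac{C_{ab}}{x_a-x_b}
-\kappa\frac{\partial}{\partial x_a}\Bigr)MR
=\kappa\tau_a\sum_i\partial_{w_i}\bigl(Mr_{ia}R^{(i)}\bigr).
\end{align*}
As $\kappa>0$, the function $M$ is absolutely continuous in each $w_i$,
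so both right sides integrate to zero. Thus $\Phi$ is a multiple of the
symbol of $E$ on diagonal matrices, and by equivariance on all matrices.

{\em Step 2.} Under symmetrization, each $V^k(\mf{gl}(U))_D$ is a sum of
tensor products of symmetric powers of $U\otimes U^*$. Let $\mathcal D$
be the space of formal linear combinations of symmetrized contraction
(walled Brauer) diagrams from $S^NU\otimes S^NU^*$ to the component of
weight $Nq$. It is finite-dimensional and independent of $U$. Evaluation
of $\mathcal D$ in equivariant maps is injective when $U_{\bar0}$ is
large. By classical invariant theory it is surjective when $U$ is purely
even.

The action of $t\fa[t]$ is also given by diagrams, with coefficients
polynomial in $k$, and each closed loop contributes a factor $h$. Hence
the two required conditions on $\psi\in\mathcal D$ form a finite linear
system
\begin{align*}
A(h)\psi=0,\qquad\sigma\psi=\Phi_h.
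\end{align*}
Here $A(h)$ is polynomial in $h$ and $\sigma$ is constant. By (J1),
$\Phi_h$ is rational in $h$ and regular at $h=m-n$. By Step 1 the system
is solvable for infinitely many $h$, so it has a solution $\psi(h)$ over
$\C(h)$.

Suppose that $\psi(h)$ has a pole at $m-n$. Its leading Laurent
coefficient is then killed by both $A(m-n)$ and $\sigma$. Evaluating it
on $\C^{m+r|n+r}$ with $r$ large, we get a singular subspace with zero
symbol. This contradicts Lemma \ref{Lem:casimir}(1). So $\psi(m-n)$ is
defined, and its value on $\C^{m|n}$ is the required map.
\end{proof}

Let $E$ be the image of $\psi$. Choose a diagonal matrix $y$ with
$\str y=1$. In a PBW basis with the modes of $y$ placed first, $It^r$
acts as $rk\,\partial/\partial(yt^{-r})$ for $r>0$. Hence
$E\subset V^k(\mf{sl}(m|n))$, and in particular
\begin{align}\label{eq:shift}
\Phi(x+cI)=\Phi(x)\qquad(c\in\C).
\end{align}
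We write $E_{\fg}$ for the image of $E$ in $V^k(\fg)$.

Let the {\em reference order} of the basis $u_1,\dots,u_{m+n}$ be the one
in which exactly $u_m,\dots,u_{m+n-1}$ are odd. Its highest root
$\theta=\eps_1-\eps_{m+n}$ is even. Let $v_0\in E_{\fg}$ be the image of
$u_1^N\otimes(u_{m+n}^*)^N$.

\begin{Lem}\label{Lem:v0}
For the reference order, $v_0$ is a nonzero highest weight vector of
weight $k\Lambda_0-N(q\delta-\theta)$.
\end{Lem}

\begin{proof}
Only $v_0\neq0$ needs a proof. Let $xu_1=u_1+u_{m+n}$ and $xu_m=u_m$,
and let $x$ kill the other basis vectors. Then $\str x^r=0$ for all
$r\geq1$, and
$\sigma(v_0)(x)=[\prod_iy_i/(1-y_i)]_N$. This is the coefficient of
$P_{((q-1)^N)}$ in $\prod_i(1-y_i)^{-1}$. By (J3) it is a positive
multiple of $\prod_{i\leq N,\,l<q}(\kappa l-i+1)$, and no factor
vanishes since $\kappa l\notin\Z$ for $0<l<q$.
\end{proof}

\section{Reflections in non-integral roots}\label{sec:reflections}

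We enlarge the degree zero part of $\ag$ to $\mf{gl}(m|n)$, with $I$
acting by zero, and we include the degree derivation. For $m=n$ this is
the usual Kac--Moody realization \cite[\S1]{GS2}. The choice of an
extension of $\lam$ changes all $\lam_i$ by a common constant, so it does
not affect (a) and (b).

We shall use two known results. The first is the type $A$ case of
Arakawa's theorems. Let $\rho_{\fs}$ be the Weyl vector of $\as$.

\begin{Th}[{\cite{A1,A2}}]\label{Th:arakawa}
Let $\nu$ be a weight of $\as$ of level $k$. The irreducible module
$L^{\fs}(\nu)$ is an $L_k(\fs)$-module if and only if
$(\nu|\alpha)\in\frac1q\Z$ for all roots $\alpha$ of $\fs$, and
$(\nu+\rho_{\fs}|\beta)>0$ for all simple roots $\beta$ of the integral
root system of $\nu$. Every $L_k(\fs)$-module in $\BGG$ is a direct sum
of such modules. Moreover $X_{L_k(\fs)}=\{x\in\fs:x^q=0\}$.
\end{Th}

These weights are regular dominant. Hence any $\as$-module in $\BGG$
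whose simple subquotients are all of this form is completely reducible
\cite{KW2}, and so is an $L_k(\fs)$-module.

\begin{Th}[{\cite{KK}; see \cite[\S1]{GS2} for superalgebras}]
\label{Th:KK}
Let $\lam$ be a non-critical weight of a symmetrizable affine Kac--Moody
superalgebra. If $L(\mu)$ is a subquotient of the Verma module $M(\lam)$,
then $\mu+\rho$ is obtained from $\lam+\rho$ by steps
$\nu\mapsto\nu-s\gamma$ with $2(\nu|\gamma)=s(\gamma|\gamma)$. Here
$\gamma$ is a positive real root, $s\in\Z_{>0}$, and $s=1$ if $\gamma$
is isotropic.
\end{Th}

A base of $\ag$ is described by a periodic order on the indices.
Exchanging two adjacent indices, together with their translates by
multiples of $m+n$, is the reflection in a simple root $\alpha$. It
replaces $\rho$ by $\rho-\alpha$ if $\alpha$ is even, and by
$\rho+\alpha$ if $\alpha$ is odd. By the {\em shifted weight} of a
highest weight module we mean $\lam+\rho$.

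Under an odd reflection we leave modules unchanged. If
$(\lam+\rho|\alpha)\neq0$, a module of highest weight $\lam$ remains a
highest weight module with the same shifted weight. If
$(\lam+\rho|\alpha)=0$, the shifted weight of $L(\lam)$ increases by
$\alpha$.

For even reflections we use a functorial form of the Duflo--Joseph lemma
of \cite{A1}. Let $\alpha$ be a simple root which belongs to $\as$, with
root vectors $e_\alpha,f_\alpha$. Consider weight modules $M$ on which
$e_\alpha$ is locally nilpotent and $\alpha^\vee$ has no integer
eigenvalue. Put $T_\alpha M=M[f_\alpha^{-1}]/M$.

\begin{Lem}\label{Lem:twist}
The functor $T_\alpha$ is exact and commutes with restriction to $\as$.
Over $\ag$, and also over $\as$, it takes a highest weight module to a
highest weight module for the reflected base with the same shifted
weight. It takes simple highest weight modules to simple ones.
\end{Lem}

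\begin{proof}
Over the $\mf{sl}_2$ attached to $\alpha$, the module $M$ is a direct sum
of simple Verma modules. So $f_\alpha$ is injective, and $T_\alpha$ is
exact and kills no nonzero module. Localization commutes with restriction
and with induction from the minimal parabolic subalgebra of $\alpha$.
Thus the Verma module with highest weight $\lam$ goes to the Verma module
with highest weight $\lam+\alpha$ for the reflected base. Finally,
$T_{-\alpha}T_\alpha$ preserves characters, as one sees over
$\mf{sl}_2$. Hence $T_{-\alpha}T_\alpha L(\lam)$ is simple, and then so
is $T_\alpha L(\lam)$.
\end{proof}

Let $M$ be a module with highest weight $\lam$ satisfying (a). All
weights of $M$ have the same integral root system in $\as$. Its simple
roots are the $\beta=\eps_i-\eps_j$ with $i<j$ neighbours. Since
$m\geq2$, neighbours satisfy $j-i<q(m+n)$ and are not translates of each
other.

Fix such a $\beta$. Move $i$ and its translates to the right, one step at
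a time, until $i$ immediately precedes $j$. Every even index passed by
$i$ gives a non-integral root $\alpha$ of $\as$, and at such a step we
apply $T_\alpha$. Denote the resulting module by $M^\beta$. The root
$\beta$ is simple in the final base.

\begin{Lem}\label{Lem:test}
The module $M$ is an $L_k(\fs)$-module if and only if $f_\beta$ is
locally nilpotent on $M^\beta$ for every such $\beta$.
\end{Lem}

\begin{proof}
Over $\as$, the module $M$ is a sum of objects of $\BGG$. Odd reflections
do not change the base of $\as$. By Lemma \ref{Lem:twist}, a subquotient
$L^{\fs}(\nu)$ of $M$ gives a simple subquotient of $M^\beta$ with
shifted weight $\nu+\rho_{\fs}$. On it $f_\beta$ is locally nilpotent
exactly when the integer $(\nu+\rho_{\fs}|\beta)$ is positive. Both
implications now follow from Theorem \ref{Th:arakawa} and the remark
after it.
\end{proof}

\begin{Pro}\label{Pro:criterion}
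The module $L(\lam)$ is an $L_k(\fs)$-module if and only if $\lam$
satisfies {\rm(a)} and {\rm(b)}.
\end{Pro}

\begin{proof}
Condition (a) is necessary by Theorem \ref{Th:arakawa}, applied to the
highest weight vector. Assume it, and follow the shifted weight while $i$
moves towards $j$. It changes only when $i$ passes an odd index $l$ with
the same coordinate. In that case the coordinates of $i$, of $l$ and of
their translates increase by one. The other translates of $l$ between $i$
and $j$ have coordinates outside $\lam_i+\Z$, so this does not affect the
later comparisons. Thus $L(\lam)^\beta$ is simple, and its shifted weight
pairs with $\beta$ to give $c_{ij}-\lam_j$. Now apply Lemma
\ref{Lem:test}.
\end{proof}

In the next two statements we use the reference order. If the finite
part of $\mu$ lies in the root lattice, then $\mu_1,\dots,\mu_{m+n}$ are
congruent modulo $\Z$. Up to translation, the pairs of neighbours are
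then
\begin{align}\label{eq:neighbours}
(i,i+1)\ \ (1\leq i\leq m-2),\qquad(m-1,\,m+n),\qquad
(m+n,\,1+q(m+n)).
\end{align}

\begin{Lem}\label{Lem:quotient}
The quotient $M=V^k(\fg)/U(\ag)v_0$ is an $L_k(\fs)$-module.
\end{Lem}

\begin{proof}
For the first two kinds of pairs in \eqref{eq:neighbours} we have
$M^\beta=M$, and $f_\beta\in\fs$ is locally nilpotent. The last pair
gives $\beta=q\delta-\theta$, and all roots crossed on the way are
non-integral. Therefore $V^k(\fg)^\beta$ is a highest weight module, say
with highest weight vector $v$. Its submodule $(U(\ag)v_0)^\beta$ is a
nonzero highest weight module, whose highest weight is lower by $N\beta$
(Lemma \ref{Lem:v0}). As $\beta$ is simple, that weight space is spanned
by $f_\beta^Nv$. So $f_\beta^N$ kills the generator of $M^\beta$, and
$f_\beta$ is locally nilpotent on $M^\beta$. Apply Lemma \ref{Lem:test}.
\end{proof}

\begin{Pro}\label{Pro:simple}
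A nonzero quotient $M$ of the $\ag$-module $V^k(\fg)$ which is an
$L_k(\fs)$-module is simple.
\end{Pro}

\begin{proof}
Otherwise $M$ has a subquotient $L(\mu)$ whose highest weight vector has
conformal weight $D>0$. Let $a_1,\dots,a_m$ be the even coordinates and
$b_1,\dots,b_n$ the odd coordinates among $\mu_1,\dots,\mu_{m+n}$. By
Proposition \ref{Pro:criterion} and \eqref{eq:neighbours},
\begin{align*}
a_1>\dots>a_{m-1},\qquad a_1-a_m<p,
\end{align*}
and if $a_m\geq a_{m-1}$, then each of $a_{m-1},a_{m-1}+1,\dots,a_m$
occurs among the $b_l$.

Cancel common entries of the multisets $\{a_i\}$ and $\{b_l\}$, and call
the remainders $A$ and $B$. Any $a_i$ smaller than $a_m$ or larger than
$a_1$ is cancelled. Hence, with $c=(a_1+a_m)/2$,
\begin{align}\label{eq:window}
|a-c|<p/2\qquad(a\in A).
\end{align}
For the weight $k\Lambda_0$ the two multisets are, up to a common shift,
$\{m-2,\dots,1,0\}\sqcup\{n-1\}$ and $\{0,1,\dots,n-1\}$. Since
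$m\geq n$, the second cancels completely. Let $A_0$ be what remains of
the first.

Consider a step of Theorem \ref{Th:KK} leading from $k\Lambda_0$ to
$\mu$. The coefficient of $\delta$ in $\gamma$ must be divisible by $q$.
If $\gamma$ is even, the step exchanges two coordinates of the same
parity modulo $p$. If $\gamma$ is odd, it changes by the same amount an
even and an odd coordinate which agree modulo $p$. Thus there is a
bijection $\pi\colon A\to A_0\sqcup B$ with $\pi(a)\equiv a\pmod p$.

Since $\mu(I)=0$, we have $\sum a=\sum\pi(a)$. The equality of Casimir
eigenvalues therefore gives
\begin{align*}
2\kappa D=\sum_{a\in A}\bigl(a^2-\pi(a)^2\bigr)
=\sum_{a\in A}\bigl((a-c)^2-(\pi(a)-c)^2\bigr).
\end{align*}
By \eqref{eq:window}, $a$ is the point of $a+p\Z$ nearest to $c$. So the
right side is at most zero, a contradiction.
\end{proof}

\begin{proof}[Proof of parts (1) and (2) of Main Theorem]
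By Lemma \ref{Lem:quotient} and Proposition \ref{Pro:simple}, the vector
$v_0$ generates the maximal ideal, and $L_k(\fg)$ is an
$L_k(\fs)$-module. Consequently the maximal ideal of $V^k(\fs)$ generates
a proper ideal of $V^k(\fg)$. By Proposition \ref{Pro:simple} again, this
ideal is the maximal one. Since the annihilator of a smooth module is an
ideal, part (1) follows. Part (2) follows from part (1) and Proposition
\ref{Pro:criterion}.
\end{proof}

\begin{Rem}
Summing (b) over $m$ consecutive pairs of neighbours shows that the
replacement $c\mapsto c+1$ occurs at least $m-p$ times. It can occur at
most $n$ times. At a boundary level both bounds are attained, and $\lam$
is determined by the differences $\lam_i-\lam_j$ modulo $\Z$. This gives
$q^{m+n-1}$ simple modules and recovers the finiteness proved in
\cite{GK2}.
\end{Rem}

\section{Restriction to Levi subalgebras}\label{sec:levi}

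The maximal ideal of $V^k(\fg)$ is generated by $E_{\fg}$. Hence
Proposition \ref{Pro:symbol} gives
\begin{align}\label{eq:zeroset}
X_{L_k(\fg)}=\{x\in\fg_{\bar0}^*:\Phi(x)=0\text{ in }\C[\xi,\eta]\}.
\end{align}
We begin with nilpotent elements. In the following lemma $N\geq1$ is
arbitrary.

\begin{Lem}\label{Lem:nilpotent}
Let $x$ be an even nilpotent endomorphism of a superspace. If $x^q$ has
rank at least $N$ on the odd part, then $[\prod_iF_x(y_i)]_N\neq0$.
\end{Lem}

\begin{proof}
Put $c_a=\eta(x^a\xi)$ and $f(w)=\sum_{a\geq0}c_aw^{-a}$. For a sequence
$\mathbf e=(e_1,\dots,e_s)$ of positive integers with $0\leq s\leq N$,
set $|\mathbf e|=\sum e_i$ and
\begin{align*}
K(\mathbf e)=\bigl\langle(w_1\cdots w_N)^q\,w_1^{e_1}\cdots w_s^{e_s}\,
f(w_{s+1})\cdots f(w_N)\bigr\rangle.
\end{align*}
Suppose that $K(\emptyset)=0$. We first show that all $K(\mathbf e)$
vanish. We use induction on $|\mathbf e|$ and, for fixed $|\mathbf e|$,
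descending induction on $s$.

For $e\geq1$ there are two natural operators on $\C[\xi,\eta]$. The
derivation $H_e$ given by $\xi\mapsto x^e\xi$ satisfies
$H_ec_a=c_{a+e}$. The contraction $\Delta_e$ of $\partial_\xi$ and
$\partial_\eta$ with $x^e$ satisfies
\begin{align*}
\Delta_e(c_{a_1}\cdots c_{a_r})
=\sum_{i\neq l}c_{a_i+a_l+e}\prod_{j\neq i,l}c_{a_j},
\end{align*}
because $\str x^{a+e}=0$.

Integrate by parts with the operator
$\kappa\sum_{i\leq s}w_i\partial_{w_i}$. On the density it produces the
factors $(w_i+w_l)/(w_i-w_l)$, and those with $i,l\leq s$ cancel in
pairs. So $-\kappa(|\mathbf e|+sq)K(\mathbf e)$ is the sum, over
$i\leq s<l$, of the same mean with this factor inserted.

Fix $i\leq s<l$, and write $w=w_i$, $z=w_l$ and $e=e_i$. By symmetry in
$w$ and $z$, we may replace $\frac{w+z}{w-z}w^ez^{-a}$ by
$w^ez^{-a}+\sum_{-a<b<e}w^bz^{e-a-b}$. Sorting the terms by the signs of
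the exponents, we may thus replace $\frac{w+z}{w-z}w^ef(z)$ by
\begin{align*}
w^ef(z)+2\sum_{0<b<e}w^bH_{e-b}f(z)
+\sum_{\substack{b,b'>0\\ b+b'\leq e}}c_{e-b-b'}w^bz^{b'}
+\sum_{a,a'\geq0}c_{a+a'+e}w^{-a}z^{-a'}.
\end{align*}
The first term contributes $K(\mathbf e)$. The second and the fourth
contribute multiples of $H_{e-b}K(\mathbf e')$ and
$\Delta_eK(\mathbf e')$ with $|\mathbf e'|<|\mathbf e|$. The third
contributes multiples of $K(\mathbf e')$, where $\mathbf e'$ has $s+1$
entries and $|\mathbf e'|\leq|\mathbf e|$. By induction,
\begin{align*}
\bigl(\kappa(|\mathbf e|+sq)+s(N-s)\bigr)K(\mathbf e)=0.
\end{align*}
The coefficient is positive for $s\geq1$, so $K(\mathbf e)=0$.

It follows that
\begin{align}\label{eq:completed}
\Bigl\langle\prod_iw_i^q\tilde f(w_i)\Bigr\rangle=0
\end{align}
whenever $\tilde f-f$ is a polynomial in $w$ with even coefficients and
no constant term.

By the hypothesis on the rank, we can choose odd Jordan blocks, indexed
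by $j$, of sizes at least $q+r_j$, with $r_j\geq1$ and $\sum r_j=N$. Let
$g_{j,0},g_{j,1},\dots$ be their bases, with $xg_{j,a}=g_{j,a+1}$. For
$0\leq a<r_j$ keep the coordinate $\xi_{j,a}$ of $\xi$ along $g_{j,a}$
and the coordinate $\eta_{j,a}$ of $\eta$ along $g_{j,a+q}^*$. Set all
other coordinates to zero. Up to an overall sign, $f(w)$ becomes the part
of
\begin{align*}
\tilde f(w)=w^{-q}\sum_j\Bigl(\sum_{a<r_j}\eta_{j,a}w^{-a}\Bigr)
\Bigl(\sum_{a<r_j}\xi_{j,a}w^a\Bigr)
\end{align*}
with nonpositive exponents. The remaining $2N$ coordinates are odd, so on
the torus
\begin{align*}
\prod_iw_i^q\tilde f(w_i)
=\Bigl(\sum_{(A_j)}\prod_j\prod_{\substack{i<l\\ i,l\in A_j}}
|w_i-w_l|^2\Bigr)\prod_{j,a}\eta_{j,a}\xi_{j,a}.
\end{align*}
The sum is over the decompositions $\{1,\dots,N\}=\bigsqcup A_j$ with
$|A_j|=r_j$. Its mean is positive, which contradicts
\eqref{eq:completed}.
\end{proof}

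We return to $N=p-\hv+1$.

\begin{Pro}\label{Pro:upper}
Let $x=(x_+,x_-)\in\mf{gl}_m\oplus\mf{gl}_n$ with $x_+^q=0$. If
$\Phi(x)=0$, then $\rank x_-^q<N$.
\end{Pro}

\begin{proof}
Write $\C^{m|n}=U'\oplus U''$, where $x$ is nilpotent on $U'$ and
invertible on $U''$, and let $x'=x|_{U'}$. The space $U''$ is purely odd.
Let $b_1,\dots,b_r$ be the eigenvalues of $x$ on it, with multiplicity.

Apply Corollary \ref{Co:line} to
$\fl=\mf{gl}(U')\oplus\mf{gl}(U'')$ and to the projection $\zeta$ onto
$U''$. We get $\Phi(x+b\zeta)=0$ for all $b$. Restricting $\xi$ and
$\eta$ to $U'$, this says that
\begin{align}\label{eq:levi}
\Bigl[\prod_{i=1}^NF_{x'}(y_i)
\prod_{a=1}^r\prod_{i=1}^N\bigl(1-(b+b_a)y_i\bigr)^{-1/\kappa}\Bigr]_N=0.
\end{align}
Since $U'_{\bar0}\neq0$, the element $F_{x'}(0)=\eta(\xi)$ is not a zero
divisor.

If $r\geq N$, then by (J3) the coefficient of $b^{Nq}$ in
\eqref{eq:levi} is a positive multiple of $\eta(\xi)^N$, which is
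impossible. So $r<N$. Applying (J4) to each of the $r$ variables $b+b_a$,
we find that the coefficient of $b^{rq}$ is a positive multiple of
\begin{align*}
\eta(\xi)^r\Bigl[\prod_{i=1}^{N-r}F_{x'}(y_i)\Bigr]_{N-r}.
\end{align*}
The bracket is the polynomial $\Phi(x')$ for $\mf{gl}(m|n-r)$ at the same
shifted level $\kappa$. It vanishes, so $\rank\,(x')^q<N-r$ by Lemma
\ref{Lem:nilpotent}. Hence $\rank x_-^q=r+\rank\,(x')^q<N$.
\end{proof}

\begin{Pro}\label{Pro:lower}
If $x_+^q=0$ and $\rank x_-^q<N$, then $\Phi(x)=0$.
\end{Pro}

\begin{proof}
Let $r=\min(n,N-1)$. Choose an $x_-$-stable subspace of $\ker x_-^q$ of
dimension $n-r$, and perturb the operator induced on the quotient. This
shows that $x$ is a limit of operators conjugate to
$x'\oplus\diag(b_1,\dots,b_r)$, where $(x')^q=0$ and the $b_a$ are
distinct nonzero eigenvalues on odd vectors. We may assume that $x$ has
this form. Then
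\begin{align*}
\prod_iB_x(y_i)=\Pi:=\prod_{a,i}(1-b_ay_i)^{-1/\kappa},\qquad
F_x(y)=F_{x'}(y)+\sum_a\frac{\tau_a}{1-b_ay},
\end{align*}
where $\deg F_{x'}<q$ and $\tau_a^2=0$.

For $A\subset\{1,\dots,r\}$ let $\mathcal F_A$ be the span of the
symmetrized products $g_1(y_1)\cdots g_N(y_N)$ of the following kind:
each $(1-b_ay)^{-1}$ with $a\in A$ occurs exactly once among the $g_i$,
and the other $g_i$ are polynomials of degree less than $q$. It suffices
to prove that $[\Pi G]_N=0$ for all $G\in\mathcal F_A$. We use induction
on $|A|$.

Let $G\in\mathcal F_\emptyset$. Then $(w_1\cdots w_N)^qG$ is a symmetric
polynomial in $w$ divisible by $w_1\cdots w_N$. By (J1) it is a
combination of the $P_\mu(w)$ with $\ell(\mu)=N$. Since $r<N$,
orthogonality and (J2) give $[\Pi G]_N=0$, identically in
$b_1,\dots,b_r$.

Take $G=\prod_ig(y_i)$ with $\deg g<q$, and apply the operator
$\prod_{a\in A}(N+\kappa b_a\partial_{b_a})$ to this identity. We obtain
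\begin{align*}
\Bigl[\Pi\cdot\prod_ig(y_i)\prod_{a\in A}\sum_i\frac1{1-b_ay_i}
\Bigr]_N=0.
\end{align*}
Expand the factor after $\Pi$ into partial fractions in each variable.
Modulo the spaces $\mathcal F_{A'}$ with $A'\subsetneq A$, it equals
\begin{align*}
\prod_{a\in A}g(b_a^{-1})\cdot\sum_{\iota}
\prod_{a\in A}\frac1{1-b_ay_{\iota(a)}}\prod_{i\notin\iota(A)}g(y_i),
\end{align*}
where $\iota$ runs over the injections $A\to\{1,\dots,N\}$. By
polarization, these functions for generic $g$ span $\mathcal F_A$. This
completes the induction.
\end{proof}

\begin{proof}[Proof of part (3) of Main Theorem]
Let $x\in X_{L_k(\fg)}$. By part (1) there is a homomorphism
$L_k(\fs)\to L_k(\fg)$, so the traceless part of $x_+$ lies in
$X_{L_k(\fs)}$. Theorem \ref{Th:arakawa} gives $(x_+-c)^q=0$ for some
$c$. By \eqref{eq:shift}, \eqref{eq:zeroset} and Proposition
\ref{Pro:upper}, we have $\rank\,(x_--c)^q\leq N-1=p-\hv$. The converse
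follows from \eqref{eq:shift}, \eqref{eq:zeroset} and Proposition
\ref{Pro:lower}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Co:ql}]
Let $m>n$. If $p=\hv$, then for $x\in X_{L_k(\fg)}$ the matrix $x-c$ is
nilpotent, and $\str x=0$ forces $c=0$. If $p>\hv$, the variety contains
a scalar shift of $(0,\diag(1,0,\dots,0))$, which is not nilpotent.

Let $m=n$ and $k=p/q>0$, and choose the representative of $x$ with $c=0$.
Then $x_-$ has trace zero. If $p=1$, it has at most one nonzero
eigenvalue, counted with multiplicity, so it is nilpotent. If $p\geq2$,
the variety contains $(0,\diag(1,-1,0,\dots,0))$.
\end{proof}

\appendix

\section{Boundary levels for the other basic Lie superalgebras}

Let $\fg$ be $F(4)$, $G(3)$, or $\mf{osp}(M|2n)$ with $\hv\neq0$.
Normalize the form so that $\hv>0$ and the largest square length of a
root is $2$. Let $q$ be an odd positive integer prime to $2\hv$, and also
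prime to $3$ if $\fg=G(3)$. The levels $k=-\hv+\hv/q$ are the principal
boundary admissible levels (apart from the additional ones for
$\mf{osp}(2|2)\cong\mf{sl}(2|1)$, which were treated above). At these
levels, restriction to Levi subalgebras excludes semisimple points
without any formula for the symbol.

\begin{Th}
For $k=-\hv+\hv/q$ as above, $L_k(\fg)$ is quasi-lisse.
\end{Th}

\begin{proof}
Let $\Z_{(q)}$ be the ring of rational numbers with denominator prime to
$q$. It contains $1/2$ and all scalar products of roots, and $\hv$ is a
unit in it.

We first find a singular subspace of weight $q$. Choose simple roots
$\alpha_i$ of $\fg$ for which the highest root $\theta$ is even with
$(\theta|\theta)=2$; such a choice exists, see the list of minimal
gradations in \cite{KRW}. Put $\beta=q\delta-\theta$. Then
$(k\Lambda_0+\rho|\beta)=1$, and $\beta/2$ is not a root. By the
Kac--Kazhdan determinant formula, $M(k\Lambda_0)$ has a singular vector
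of weight $k\Lambda_0-\beta$.

Suppose that its image in $V^k(\fg)$ is zero. Then $L(k\Lambda_0-\beta)$
is a subquotient of some $M(k\Lambda_0-\alpha_i)$. In each step of
Theorem \ref{Th:KK}, the root $\gamma=\alpha+r\delta$ satisfies
$r\kappa\in\Z_{(q)}$, so $q$ divides $r$. Such positive roots lie in the
cone spanned by $\beta$ and the $\alpha_j$, but $\beta-\alpha_i$ does
not. This contradiction shows that $V^k(\fg)$ has a singular subspace $E$
of weight $q$.

Now suppose that $X_{L_k(\fg)}$ contains a non-nilpotent element. Being
closed and invariant, it then contains a nonzero $s\in\fh$. Let $\fl$ be
the centralizer of $s$. Let $d$ be the least order of vanishing at $s$ of
a nonzero element of $\sigma(E)$, so that $1\leq d\leq q$.

The Taylor terms of degree $d$ of $\sigma(E)$ at $s$ form a nonzero
$\fl$-stable space of polynomials. They are constant in the directions
$[s,\fg]=\fl^\perp$, since otherwise the action of $\fl^\perp$ would
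lower the order. Hence their restriction to $\fl$ is nonzero. The
argument with normal directions in the proof of Lemma \ref{Lem:casimir},
applied to $\fh\subset\fl$, shows that their restriction to $\fh$ is
nonzero as well.

Apply Lemma \ref{Lem:casimir}(2) to the Levi subalgebra $\fh$, with $x$
regular and $\zeta=x-s$, and compare the terms of degree $d$ in $x-s$. We
find that $2\kappa d$ is an eigenvalue of the Casimir element of $\fl$ on
the zero weight space of $E$. Such an eigenvalue has the form
$(\mu|\mu+2\rho_{\fl})$ with $\mu$ in the root lattice, so it lies in
$\Z_{(q)}$. Thus $q$ divides $d$, and $d=q$.

A homogeneous polynomial of degree $q$ with a zero of order $q$ at $s$ is
killed by $\partial_s$. So the ideal
$\{y\in\fg:\partial_y\sigma(E)=0\}$ of $\fg$ contains $s$, and therefore
equals $\fg$. This forces $\sigma(E)=0$, contrary to Lemma
\ref{Lem:casimir}(1).
\end{proof}

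\end{document}
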